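# The Dip in the Momentum Distribution of the Doped 2D Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreo and Duffy found on $8\times8$ clusters that the momentum distribution $n(\mathbf k)$ of the hole-doped Hubbard model has a minimum at $(\pi/2,\pi/2)$ along the line from $(\pi,0)$ to $(0,\pi)$, and attributed it to hole pockets. We prove that this dip exists in the thermodynamic limit. At small doping and weak coupling it is present at all temperatures, including the ground state. There its leading-order depth is asymptotic to $(\ln2/8\pi^4)(U/t)^2\ln^2\delta$ at small doping $\delta$. At high temperature the dip exists for every $U\ne0$ and for $U=\infty$, and for finite $U$ it reverses at $\delta\simeq0.354$. The weak-coupling dip coexists with a large Fermi surface and does not depend on the sign of $U$. By itself it is therefore not a signature of pockets.

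PACS numbers: 71.10.Fd, 71.18.+y, 74.25.Jb

---

The two dimensional (2D) Hubbard model is the standard setting in which to ask whether a lightly doped cuprate has a large Fermi surface or the small hole pockets of spin-density-wave theory [1]. Moreo and Duffy [2] proposed to look on the line from $X=(\pi,0)$ to $Y=(0,\pi)$, where $n(\mathbf k)$ is constant for free electrons. Their Monte Carlo data show a minimum at $S=(\pi/2,\pi/2)$. It is absent at half-filling, deepens with $U$ and on cooling, and fades at large doping. They ascribed it to pockets produced by antiferromagnetic correlations.

Later work has not settled how $n(\mathbf k)$ should be read. In the $t$-$J$ model, diagonalization suggested pockets on a smooth background [3], while high temperature series showed none along the zone diagonal [4]. Modern simulations resolve a strong difference between $X$ and $S$ [5], and $n(\mathbf k)$ is still used to look for pockets [6]. At weak coupling, the second-order deformation of the Fermi surface has been computed numerically [7], and squared logarithms are known in the self-energy at a van Hove point [8]. Convergent expansions stop at an exponentially small temperature [9]. For the true ground state, Lapa [10] proved that $n(\mathbf k)$ differs from a step by $O(U)$ away from the Fermi surface, which is too coarse to resolve the dip. To our knowledge, no proof of its sign has been given.

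In this paper we prove that the dip exists, uniformly down to $T=0$, and we compute its size. The Hamiltonian is

$$H=-t\sum_{\langle \mathbf{rr}'\rangle,\sigma}(c^\dagger_{\mathbf r\sigma}c_{\mathbf r'\sigma}+{\rm h.c.})+U\sum_{\mathbf r}(n_{\mathbf r\uparrow}-\tfrac12)(n_{\mathbf r\downarrow}-\tfrac12)+\mu\sum_{\mathbf r,\sigma}n_{\mathbf r\sigma},\tag{1}$$

with $t>0$, on a periodic $L\times L$ lattice with $L$ a multiple of 4. Averages are grand canonical at $T=1/\beta$. At $T=0$ they are taken in the equal mixture of ground states. The doping is $\delta=1-\langle n\rangle$, and $n(\mathbf k)$ is the occupation per spin. We write $n(b)$ for its value at the lattice momentum $(\pi-b,b)$, so that $b=0$ is $X$ and $b=\pi/2$ is $S$. By symmetry it is enough to consider $0\le b<b'\le\pi/2$.

**Theorem 1.** *(a) For each $T_1>0$ there are $U_0,\delta_0,L_0>0$ such that $n(b)>n(b')$ for all $b<b'$ whenever $T\ge T_1$, $0<|U|\le U_0$, $0<\delta\le\delta_0$ and $L\ge L_0$.*

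*(b) For each $\eta\in(0,\pi/2]$ there is a $\delta_0>0$ with the following property. Given $\delta_1\in(0,\delta_0)$, there are $U_0,L_0>0$ such that $n(b)>n(b')$ at every $T\ge0$, whenever $b'-b\ge\eta$, $0<|U|\le U_0$, $\delta_1\le\delta\le\delta_0$ and $L\ge L_0$.*

In (b) the constant $U_0$ is independent of $T$, and nothing is assumed about the nature of the ground state.

**Theorem 2.** *At $T=0$, along any sequence with $0\neq U\to0$, $L\to\infty$ and doping tending to $\delta\in(0,1)$, the ratio $(t/U)^2n(b)$ has a limit $N_\delta(b)$. As $\delta\to0$,*

$$N_\delta(0)\sim\frac{\ln2}{8\pi^4}\ln^2\delta,\qquad N_\delta(b)\sim\frac{\Phi(b)}{16}\,|\ln\delta|\quad(0<b\le\pi/2).\tag{2}$$

*The function $\Phi$ is finite and strictly decreasing. With $s_i=|\sin b_i|$ and $b_3=b-b_1-b_2$,*

$$\Phi(b)=\frac1{2\pi^4}\int_0^\pi\!\!\int_0^\pi\frac{(s_1+s_2+s_3)\,db_1\,db_2}{(s_1+s_2)(s_2+s_3)(s_3+s_1)}.\tag{3}$$

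For arbitrary coupling we use the quotient

$$Q=\frac{n(b)-n(b')}{\cos2b-\cos2b'},\tag{4}$$

which is positive when $n$ decreases from $X$ to $S$.

**Theorem 3.** *The following hold uniformly in $L\ge8$ and $b<b'$. For $0<\delta\le\delta_{\max}<1$ and small $(t+|U|)/T$,*

$$Q=\frac{U^2t^6\,\delta}{17920\,T^8}\Big[(1-\delta^2)^2(8-84\delta^2+175\delta^4-105\delta^6)+O\Big(\frac{t+|U|}T\Big)\Big].\tag{5}$$

*For $U=\infty$ and small $\delta$ and $t/T$,*

$$Q=\frac{t^6\,\delta}{768\,T^6}\,[1+O(\delta+t/T)].\tag{6}$$

The polynomial in (5) changes sign once in $(0,1)$, at $\delta\simeq0.354$.

The first question is how to control $n(\mathbf k)$ at temperatures where no convergent expansion is available. From now on $4t=1$, and $f$ is the Fermi function, with $f(0)=1/2$ also at $T=0$. On odd operators we use the semidefinite product $(A,B)=\langle\{A^\dagger,B\}\rangle$ and the self-adjoint map $\mathcal LA=[A,H]$, familiar from the moment method [11]. In an eigenbasis of $H$ one checks that $\langle A^\dagger B\rangle=(A,f(\mathcal L)B)$.

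Let $\rho=(1-\delta)/2$, $m=\mu-U\delta/2$, $\epsilon_{\mathbf k}=-\frac12(\cos k_x+\cos k_y)$ and $\xi_{\mathbf k}=\epsilon_{\mathbf k}+m$. Let $c_{\mathbf k}$ and $O_{\mathbf k}$ be the unitary Fourier transforms of $c_{\mathbf r\uparrow}$ and $O_{\mathbf r}=(n_{\mathbf r\downarrow}-\rho)c_{\mathbf r\uparrow}$. Then

$$(\mathcal L-\xi_{\mathbf k})c_{\mathbf k}=UO_{\mathbf k},\qquad(c_{\mathbf k},O_{\mathbf k})=0,\qquad(O_{\mathbf k},O_{\mathbf k})=\rho(1-\rho)\le\tfrac14.\tag{7}$$

Define $K_\xi$ by $f(\omega)=f(\xi)+f'(\xi)(\omega-\xi)+(\omega-\xi)^2K_\xi(\omega)$, with $\xi\ne0$ if $T=0$. Equation (7) gives the exact identity

$$n(\mathbf k)=f(\xi_{\mathbf k})+U^2\,(O_{\mathbf k},K_{\xi_{\mathbf k}}(\mathcal L)\,O_{\mathbf k}).\tag{8}$$

At every temperature $|K_\xi|\le6/\xi^2$. For $|\omega-\xi|\le|\xi|/2$ this follows from $|f''(\omega)|\le\beta^2e^{-\beta|\omega|}$. Otherwise it follows from the definition and $|f'(\xi)|\le1/|\xi|$.

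**Lemma 1.** *Consider a sequence with $0\neq U\to0$ and $L\to\infty$, along which $T$, $\delta$ and $\mathbf k$ converge, with limits $T\in[0,\infty)$ and $\delta\in(0,1)$. Then $m$ tends to its free value, which is positive. If $\xi_{\mathbf k}\ne0$ in the limit, $[n(\mathbf k)-f(\xi_{\mathbf k})]/U^2$ tends to*

$$\nu(\mathbf k)=\iint\big[f_1(1-f_2)(1-f_3)+(1-f_1)f_2f_3\big]\,K_{\xi_{\mathbf k}}(\xi_2+\xi_3-\xi_1).\tag{9}$$

*Here $f_i=f(\xi_i)$, $\xi_i=\xi_{\mathbf k_i}$, $\mathbf k_1=\mathbf k_2+\mathbf k_3-\mathbf k$, and $\mathbf k_2,\mathbf k_3$ are averaged over the zone.*

Equation (9) is the usual second-order expression [12]. The lemma says that it is asymptotically exact, even at $T=0$.

*Proof.* The bound on $f'$ implies $|f(\omega)-f(\xi)|\le2|\omega-\xi|/|\xi|$. By (7),

$$\|[f(\mathcal L)-f(\xi_{\mathbf k})]c_{\mathbf k}\|\le\min(1,|U|/|\xi_{\mathbf k}|).$$

The zone average of the right side tends to zero, uniformly in $m$. Hence $\rho$ approaches the average of $f(\xi_{\mathbf k})$, which fixes the limit of $m$.

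Let $\tilde c_{\mathbf r}$ be obtained from $c_{\mathbf r}$ by replacing each $c_{\mathbf k}$ with $f(\xi_{\mathbf k})c_{\mathbf k}$. Different momenta are orthogonal, so $\|f(\mathcal L)c_{\mathbf r}-\tilde c_{\mathbf r}\|\to0$. For any fixed odd monomial $B$ this gives

$$\langle c^\dagger_{\mathbf r}B\rangle=\langle\{\tilde c^\dagger_{\mathbf r},B\}\rangle+o(1).$$

The same holds for the other spin, and for $\langle c_{\mathbf r}B\rangle$ with $1-f$ in place of $f$. These are the recursion relations of Wick's theorem. By induction on the degree, all local expectation values tend to those of the free gas.

The $j$th moment of the spectral measure of $\mathcal L$ in $O_{\mathbf k}$ is

$$\sum_{|\mathbf r|\le j}e^{-i\mathbf k\cdot\mathbf r}\langle\{O_{\mathbf 0}^\dagger,\mathcal L^jO_{\mathbf r}\}\rangle.$$

This is a finite sum of local expectation values, so it tends to its free value. The free measure is the distribution of $\xi_2+\xi_3-\xi_1$ with the weight in (9). It has compact support, so convergence of moments implies weak convergence. It has no atoms, because $\xi_2+\xi_3-\xi_1$ is a nonconstant analytic function. The kernels $K$ are uniformly bounded and converge uniformly on compact sets that avoid $\omega=0$. We may therefore pass to the limit in (8). ∎

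We now turn to the $X$–$Y$ line, where $\xi_{\mathbf k}=m$. Put $\varphi=f(m)$ and $\theta=1-2\varphi=\tanh(\beta m/2)$. Differentiating the identity

$$\frac{f(\omega)-f(m)}{\omega-m}=-(1-\varphi)f(\omega)\int_0^\beta e^{\tau(\omega-m)}d\tau$$

with respect to $m$ gives $K_m(\omega)$. The weight in (9), multiplied by $f(\xi_2+\xi_3-\xi_1)$, equals $(1-f_1)f_2f_3$. Hence

$$\nu=(1-\varphi)\int_0^\beta d\tau\,(\tau-\beta\varphi)\iint e^{-\tau\epsilon_1}(1-f_1)\;e^{\tau\epsilon_2}f_2\;e^{\tau\epsilon_3}f_3.\tag{10}$$

At $T=0$ the kernel is $(\omega-m)^{-2}$ for $\omega<0$ and zero for $\omega>0$, so (10) holds with $\varphi=\beta\varphi=0$.

In the coordinates $\mathbf k=(\pi-b-a,\,b-a)$ the dispersion is a product, $\epsilon=-\sin a\sin b$, a form also used at half-filling in Ref. [9]. The double integral in (10) is a triple convolution in $(a,b)$, evaluated at $a=0$.

Split each factor into parts even and odd in $\epsilon$. Even parts are $\pi$-periodic in $a$ and odd parts are $\pi$-antiperiodic, so mixed convolutions vanish. The convolution of three odd parts is odd in $a$ and vanishes at $a=0$. Only the even parts remain. With $x=|\sin a\sin b|$ they are

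$$p=\tfrac12\big[e^{-\tau x}(1-f(m+x))+e^{\tau x}(1-f(m-x))\big],$$

$$h=\tfrac12\big[e^{\tau x}f(m+x)+e^{-\tau x}f(m-x)\big].$$

For functions of $x$, write

$$[F_1,F_2,F_3](b)=(F_1*F_2*F_3)(0,b),$$

with the convolution taken on $(\mathbb R/\pi\mathbb Z)^2$ with normalized measure. The double integral in (10) is then $[p,h,h]$.

Direct calculation gives $p-h=w\cosh\tau x$, where

$$w(x)=f(x-m)-f(x+m)=\frac{\sinh\beta m}{\cosh\beta m+\cosh\beta x}.$$

The zone average of $w$ is the doping of the free gas. Under $\tau\to\beta-\tau$ we have $p\to e^{\beta m}h$ and $h\to e^{-\beta m}p$. Folding (10) at $\beta/2$ therefore yields

$$\nu(b)=\int_0^{\beta/2}\!d\tau\,\Big\{\theta\tau\,[p,h,h]+q(\tau)\,[p,h,w\cosh\tau x]\Big\},\qquad q=\varphi\big(\beta(1-\varphi)-\tau\big)\ge0.\tag{11}$$

Every factor in (11) is nonnegative. At $T=0$ the second term is absent.

The sign of the dip comes from a classical fact about unimodal functions [13]. Call a function on $\mathbb R/\pi\mathbb Z$ *bell-shaped* if it is nonnegative, even and nonincreasing on $[0,\pi/2]$.

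**Lemma 2.** *A convolution of bell-shaped functions is bell-shaped. It is strictly decreasing on $[0,\pi/2]$ if the factors are continuous and strictly decreasing there. Consequently, $[F_1,F_2,F_3]$ is bell-shaped whenever the $F_i$ are nonnegative and nonincreasing in $x$.*

*Proof.* A bell-shaped function is a positive superposition of indicators of arcs centered at 0. The overlap of two arcs is a nonincreasing function of the distance between their centers. For arcs of length near $\pi/2$ it is strictly decreasing on any given compact subinterval of $(0,\pi/2)$. Such arcs have positive weight when the factors are strictly decreasing. For the last statement, fix $a_1,a_2,a_3$. Each $F_i(|\sin a_i||\sin b_i|)$ is bell-shaped in $b_i$. Convolve in the $b_i$ and then integrate over the $a_i$. ∎

The factors in (11) are not all monotone. We show next that at low temperature and doping their nonmonotone parts are too small to matter. Let

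$$\tau_0=\min(\beta/2,1/m),\qquad\ell=\ln\tau_0\ge1,$$

and write $e_\tau=e^{-\tau x}$ and $J(\tau_1,\tau_2,\tau_3)=[e_{\tau_1},e_{\tau_2},e_{\tau_3}]$. In the following estimates $C$ denotes numerical constants.

For $\tau\le\tau_0$, the $L^{3/2}(da)$ norm of $e_\tau$ is at most

$$C\min\big(1,(\tau|\sin b|)^{-2/3}\big)\le C\,(\tau d(b))^{-2/3},\qquad d(b)=|\sin b|+1/\tau_0.$$

Young's inequality in the variable $a$ then gives, for $\tau_i\le\tau_0$,

$$J(\tau_1,\tau_2,\tau_3)\le C(\tau_1\tau_2\tau_3)^{-2/3}\,W(b),\qquad W=d^{-2/3}*d^{-2/3}*d^{-2/3}.\tag{12}$$

The function $W$ is bell-shaped and has bounded integral, so $W(b)\le C/b$. The double convolution $d^{-2/3}*d^{-2/3}$ is at most $C|\sin b|^{-1/3}$ by scaling, and at most $C\tau_0^{1/3}$ by the Schwarz inequality. It is thus at most $Cd^{-1/3}$, and $W(0)\le C\int d^{-1}\le C\ell$. Altogether,

$$W(b)\le C\min(\ell,1/b).$$

Since $\beta\ge2\tau_0$ and $m\tau_0\le1$, we have $f(x+m)\le f(x-m)\le e^2e^{-2\tau_0x}$. Also $w\le(1-e^{-2\beta m})f(x-m)\le4\theta f(x-m)$. For $\tau\le\tau_0$ it follows that

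$$|p-\tfrac12e_\tau|+|h-\tfrac12e_\tau|\le Ce_{\tau_0},\qquad w\cosh\tau x\le C\theta e_{\tau_0},\qquad w(\cosh\tau x-1)\le C\theta\frac\tau{\tau_0}e_{\tau_0}.$$

Moreover $q\le\beta\varphi\le\tau_0$. In the part $\tau\le\tau_0$ of (11), replace $p$ and $h$ by $e_\tau/2$, and $\cosh\tau x$ by 1. By (12) the error is at most

$$C\theta\int_0^{\tau_0}\big[\tau J(\tau,\tau,\tau_0)+\tau_0J(\tau,\tau_0,\tau_0)\big]d\tau\le C\theta W.$$

The range $\tau_0<\tau\le\beta/2$ exists only if $\tau_0=1/m$, and then $\theta\ge\tanh1$. In this range both $e^{-\tau\xi}(1-f(\xi))$ and $e^{\tau\xi}f(\xi)$ are at most $e^{-\tau_0|\xi|}$. Hence $h\le Ce^{-\tau m}e_{\tau_0}$ and $0\le p-h\le p\le Ce^{\tau m}e_{\tau_0}$. The contribution to (11) is at most

$$Cm^2W\int_{\tau_0}^{\beta/2}\big(\tau e^{-\tau m}+\beta e^{-\beta m}e^{\tau m}\big)d\tau\le C\theta W.$$

We have shown that

$$\nu=\theta I+I'+E,\qquad|E(b)|\le C_1\theta\min(\ell,1/b),\tag{13}$$

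where $C_1$ is a numerical constant and

$$I=\frac18\int_0^{\tau_0}\tau J(\tau,\tau,\tau)\,d\tau,\qquad I'=\frac14\int_0^{\tau_0}q\,[e_\tau,e_\tau,w]\,d\tau.$$

Since $w$ is nonincreasing, both $I$ and $I'$ are bell-shaped by Lemma 2.

To evaluate $I$, fix the $b_i$, rescale $a_i\to a_i/\tau$ and let $\tau\to\infty$. The $a$ integral, multiplied by $\tau^2$, tends to

$$\int_{\mathbb R^2}e^{-s_1|a_1|-s_2|a_2|-s_3|a_1+a_2|}\,da_1da_2=\frac{4(s_1+s_2+s_3)}{(s_1+s_2)(s_2+s_3)(s_3+s_1)}.\tag{14}$$

By Young's inequality it is bounded by $C(s_1s_2s_3)^{-2/3}$, which is integrable for $b>0$. Hence $\tau^2J(\tau,\tau,\tau)/8\to\Phi(b)<\infty$, and

$$I(b)/\ell\to\Phi(b)\qquad(\tau_0\to\infty,\ b>0).\tag{15}$$

Lemma 2, applied to the left side of (14), shows that $\Phi$ is strictly decreasing. At $b=0$ the integral (3) diverges logarithmically, so Fatou's lemma gives $\Phi(b)\to\infty$ as $b\to0$.

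**Lemma 3.** *For each $\eta\in(0,\pi/2]$ there is a $\tau_\eta$ such that $\nu(b)>\nu(b')$ whenever $m>0$, $\tau_0\ge\tau_\eta$ and $b'-b\ge\eta$.*

*Proof.* By (13) and the monotonicity of $I'$,

$$\frac{\nu(b)-\nu(b')}\theta\ge I(b)-I(b')-C_1\min(\ell,1/b)-C_1/\eta.$$

Choose $b_*\in(0,\eta)$ with $\Phi(b_*)>\Phi(\eta)+C_1+1$. If $b\le b_*$, then $I(b)-I(b')\ge I(b_*)-I(\eta)$. By (15) the right side above is at least $\ell-o(\ell)$.

If $b>b_*$, the error terms are bounded. Fix a finite grid of spacing at most $\eta/2$ in $(0,\pi/2]$. The interval $[b,b']$ contains two neighboring grid points $c<c'$, and

$$I(b)-I(b')\ge\ell\,[\Phi(c)-\Phi(c')+o(1)]\to\infty.\qquad∎$$

*Proof of Theorem 2.* Lemma 1 gives $N_\delta=\nu/16$. At $T=0$ we have $\theta=1$ and $I'=0$. The doping is the fraction of the zone with $x<m$, which is of order $m|\ln m|$, so $\ell\sim|\ln\delta|$. For $b>0$ the claim follows from (13) and (15).

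For $b=0$, the region outside a fixed neighborhood of $b_1=b_2=0$ contributes $O(1)$ to $\tau^2J/8$. The neighborhood consists of six equivalent sectors, one of which is $b_1=Rv$, $b_2=R(1-v)$, $b_3=-R$ with $0<v<1$. Together they contribute $\int F(R,\tau)\,dR/R$, with $F\le C\min(1,\tau^2R^2)$. When $R\to0$ and $\tau R\to\infty$, Eq. (14) and domination by $C[v(1-v)]^{-2/3}$ give

$$F\to\frac6{2\pi^4}\int_0^1\frac{2\,dv}{(1+v)(2-v)}=\frac{4\ln2}{\pi^4}.$$

Thus $\tau^2J/8\sim(4\ln2/\pi^4)\ln\tau$ and $I(0)\sim(2\ln2/\pi^4)\ell^2$. The error in (13) is only $O(\ell)$. ∎

This squared logarithm has the same van Hove origin as those of Ref. [8].

At temperatures bounded away from zero we can use convergent expansions. Put $z=\beta t$, $\zeta=\beta\mu$, $u=\beta U$ and $G(\mathbf r)=\langle c^\dagger_{\mathbf r\uparrow}c_{\mathbf 0\uparrow}\rangle$. We quote two standard facts.

- Each real point $(z,\zeta,u)$ with $u=0$ has a complex neighborhood in which $G(\mathbf r)$ is analytic and $|G(\mathbf r)|\le Ce^{-c|\mathbf r|}$. The neighborhood and the constants do not depend on $L$. This is the fermionic tree expansion [14], with the shifts of $z$ and $\zeta$ included in the perturbation.
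- For $U=\infty$ the same holds near $z=y=0$, where $y$ is the hole fugacity. This is the high temperature cluster expansion [15].

On the $X$–$Y$ line the sites with $r_1+r_2$ odd cancel by lattice symmetry, so

$$n(b)=\sum_{r_1+r_2\ \rm even}(-1)^{r_1}G(\mathbf r)\cos[(r_1-r_2)b].\tag{16}$$

Since $|\cos2jb-\cos2jb'|\le j^2|\cos2b-\cos2b'|$, the quotient $Q$ is analytic and bounded in these neighborhoods, uniformly in $L$, $b$ and $b'$.

It is divisible by $u^2$, by (8), and its $u^2$ coefficient is given by (9) with lattice sums in place of integrals. It is divisible by $\zeta$, because particle-hole symmetry gives $n(b)=1/2$ at $\zeta=0$.

It is also divisible by $z^6$, by an argument familiar from the limit of high dimensions [16]. In an irreducible self-energy diagram, a cut separating the two external vertices crosses an odd number of lines, hence at least three. By Menger's theorem, three paths with no common line join these vertices. A free propagator over a lattice distance $j$ is $O(z^j)$, so the self-energy at distance $j$ is $O(z^{3j})$. Odd distances cancel as in (16), and $\epsilon_{\mathbf k}=0$ on the line. By Dyson's equation, the dependence on $b$ starts at $z^6$ in every order in $u$.

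At fixed $L$, the coefficients of $z^0,\dots,z^5$ in $Q$ are real analytic in $u$ and $\zeta$. They therefore vanish for all $u$, and also in the limit $u\to\infty$ at fixed $y$.

*Proof of Theorem 3.* Cauchy's estimates give

$$Q=u^2z^6\,[A(\zeta)+O(\zeta(z+|u|))],\qquad\delta=\tanh(\zeta/2)+O(\zeta(z+|u|)).$$

Since $\delta$ increases with $\zeta$, the latter is positive and bounded. We can compute $A$ from (10) with $\beta m=\zeta$, because lattice sums of trigonometric polynomials of degree six equal the integrals when $L\ge8$.

Expand $p=p_0+p_2x^2+\dots$, and likewise $h$. A bracket with one constant factor is independent of $b$. The triple convolution of $\sin^2b$ is $\frac18-\frac1{32}\cos2b$, so

$$[x^2,x^2,x^2]={\rm const}-\tfrac3{1024}\cos2b.\tag{17}$$

With $\tau=\beta(1-s)/2$,

$$p_2=\tfrac1{16}\beta^2(1+\theta)[(s-\theta)^2-1+\theta^2],\qquad h_2=\tfrac1{16}\beta^2(1-\theta)[(s+\theta)^2-1+\theta^2].$$

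Inserting these in (10) and restoring the factor $(4t)^6$ gives

$$A=\frac{3(1-\theta^2)^2}{8192}\int_{-1}^1(s-\theta)\,[(s-\theta)^2-1+\theta^2]\,[(s+\theta)^2-1+\theta^2]^2\,ds.$$

The integral equals $\frac{16}{105}\theta(8-84\theta^2+175\theta^4-105\theta^6)$, which proves (5).

For $U=\infty$, $Q$ is divisible by $yz^6$, and $\delta=\frac y2[1+O(y+z)]$. The coefficient we need is implicit in the series of Ref. [4], but it has a short derivation. The first order in $y$ is a sum over walks $\gamma$ of one hole from the origin [17],

$$n(\mathbf k)={\rm const}-\frac y4\sum_\gamma\frac{(-z)^{|\gamma|}}{|\gamma|!}\,\lambda(\gamma)\,e^{i\mathbf k\cdot\mathbf r(\gamma)}+O(y^2).$$

Here $\mathbf r(\gamma)$ is the endpoint. The weight $\lambda$ is the fraction of spin configurations restored when the hole follows $\gamma$ and then jumps back to the origin.

Erasing immediate reversals does not change $\lambda$, and a self-avoiding walk of $j\ge1$ steps has $\lambda=2^{1-j}$. Suppose every walk of reduced length $j$ had this weight. The sum would then be a function of $\epsilon_{\mathbf k}$ alone, because sums over nonreversing walks are polynomials in $\epsilon_{\mathbf k}$. At order $z^6$, the dependence on $b$ therefore comes only from the excess $\lambda-2^{-5}$ of nonreversing walks made of a two-step path and one plaquette loop.

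Each two-step path gives twelve such walks with $\lambda=1/8$. Eight have the loop at an end, avoiding the middle site. For a straight path, the other four have a loop sharing one bond with the path. For a bent path, two share one bond and two share only the middle site. A bent path gives one further walk, whose loop shares both bonds and which has $\lambda=1/2$.

The four straight paths contribute $4\cos2b$ to the sum of phases, and the eight bent paths contribute $-4-4\cos2b$. The twelve common walks cancel in the coefficient of $\cos2b$, leaving $-4\cdot\frac{15}{32}$. To leading order,

$$Q=\frac y4\cdot\frac{z^6}{720}\cdot\frac{15}8=\frac{yz^6}{1536},$$

which proves (6). ∎

*Proof of Theorem 1.* (a) Equation (5) covers $z\le z_*$ for some $z_*>0$, provided $|U|\le t$ and $\delta\le1/4$. For $z_*\le z\le t/T_1$ we have

$$Q=u^2\zeta\,[Q_L(z)+O(|u|+\zeta)],$$

and a small positive $\delta$ forces a small positive $\zeta$. The Taylor coefficients of each $G(\mathbf r)$ are Riemann sums, and they decay exponentially in $\mathbf r$. By (16), $Q_L$ converges as $L\to\infty$, uniformly in $z$, $b$ and $b'$. Up to a positive factor, its limit is the quotient (4) formed from

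$$\lim_{m\to0}\frac\nu\theta=\int_0^{\beta/2}\!d\tau\,\Big\{\tau\,[g,g,g]+\frac12\Big(\frac\beta2-\tau\Big)\Big[g,g,\frac{\cosh\tau x}{\cosh^2(\beta x/2)}\Big]\Big\},\tag{18}$$

where we used (11) and set

$$g=\frac{\cosh(\beta/2-\tau)x}{2\cosh(\beta x/2)}.$$

All factors in (18) are positive and nonincreasing in $x$, so both terms are bell-shaped. In addition, $-g'/g\ge\tau\tanh(\beta x/2)$. For $\tau\ge\beta/4$ there is thus a fixed $c>0$ such that $g-c(1-x^2)$ is nonnegative and nonincreasing on $[0,1]$. By multilinearity, Lemma 2 and (17), the quotient formed from $[g,g,g]$ is at least $3c^3/1024$. Hence $Q_L$ is bounded below by a positive constant for large $L$, which proves (a).

(b) Take $T_1=1/(2\tau_\eta)$. Part (a) covers $T\ge T_1$. For the free gas, $\delta$ is at least $w(m)=\frac12\tanh\beta m$ times the fraction of the zone with $x\le m$. We can therefore choose $\delta_0$ so that $m\le1/\tau_\eta$ whenever $T\le T_1$ and $\delta\le\delta_0$.

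If the claim failed, there would be counterexamples with $U\to0$, $L\to\infty$ and $T\le T_1$. Along a subsequence, $T$, $\delta$, $b$ and $b'$ converge. Lemma 1 then gives $\nu(b)\le\nu(b')$ with $m>0$, $\tau_0\ge\tau_\eta$ and $b'-b\ge\eta$. This contradicts Lemma 3. ∎

It remains to ask whether the dip signals a pocket. In the ground state, (8) gives

$$|n(\mathbf k)-\Theta(-\xi_{\mathbf k})|\le\frac{3U^2}{2\xi_{\mathbf k}^2},$$

with $\Theta$ the step function. In the regime of Theorem 1(b), $m$ stays bounded away from zero as $U\to0$. The occupation therefore falls from nearly 1 to nearly 0 across the single large contour $\epsilon_{\mathbf k}=-m$, and the whole $X$–$Y$ line lies outside it.

In the strip $|\epsilon_{\mathbf k}|\le m/2$, Lemma 1 shows that $n(\mathbf k)/U^2$ converges uniformly to the continuous function $\nu$. Any jump at the rim of a would-be pocket in this strip is $o(U^2)$, while the dip is of order $U^2$. Such a jump cannot account for the dip.

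The dip does not need enhanced antiferromagnetic correlations either. It occurs when all local correlations are close to those of the free gas. It has the same leading size for attractive $U$, and it persists at $U=\infty$, where there is no superexchange.

In summary, we have proved that $n(\mathbf k)$ decreases from $(\pi,0)$ to $(\pi/2,\pi/2)$ on arbitrarily large lattices at small hole doping. This holds at weak coupling for all temperatures, and at high temperature for every nonzero coupling. At weak coupling the effect follows from the product form of the square-lattice dispersion. Equation (5) alone displays the qualitative trends reported in Ref. [2]: the dip vanishes at half-filling, grows with $U$ and on cooling, and disappears at larger doping.

We have not evaluated the constants $U_0$ and $\delta_0$, and we make no claim for $U/t=4$–$6$ at $T\approx t/4$. Our results do not exclude pockets there, or at dopings that are small on a scale set by $U$. They show that establishing pockets requires evidence other than this minimum.

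**References**

[1] J. R. Schrieffer, X.-G. Wen and S.-C. Zhang, Phys. Rev. B **39**, 11663 (1989).

[2] A. Moreo and D. Duffy, *Hole Pockets in the Doped 2D Hubbard Model*, arXiv:cond-mat/9407039.

[3] R. Eder and Y. Ohta, arXiv:cond-mat/9407097.

[4] R. R. P. Singh and R. L. Glenister, Phys. Rev. B **46**, 14313 (1992); W. O. Putikka, M. U. Luchini and R. R. P. Singh, arXiv:cond-mat/9803141. For $U=\infty$ see also E. Khatami *et al.*, arXiv:1310.8029.

[5] T. Schäfer *et al.*, Phys. Rev. X **11**, 011058 (2021); F. Šimkovic, R. Rossi, A. Georges and M. Ferrero, Science **385**, eade9194 (2024); M. Pelz, G. Kotliar, J. von Delft and A. Gleis, arXiv:2605.15059.

[6] H.-X. Wang, Z.-Y. Yue, W.-Y. Liu and Z.-C. Gu, arXiv:2611.14101.

[7] C. J. Halboth and W. Metzner, Z. Phys. B **102**, 501 (1997); H. Nojiri, arXiv:cond-mat/9812358. The latter finds numerically that the deformation changes sign near $\langle n\rangle=0.64$.

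[8] V. Yu. Irkhin and A. A. Katanin, arXiv:cond-mat/0105564; J. Feldman and M. Salmhofer, arXiv:0706.1788.

[9] V. Rivasseau, J. Stat. Phys. **106**, 693 (2002); S. Afchain, J. Magnen and V. Rivasseau, Ann. Henri Poincaré **6**, 399 (2005); G. Benfatto, A. Giuliani and V. Mastropietro, Ann. Henri Poincaré **7**, 809 (2006).

[10] M. F. Lapa, arXiv:2106.13818.

[11] H. Mori, Prog. Theor. Phys. **33**, 423 (1965); A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967).

[12] The continuum analogue goes back to V. A. Belyakov, Sov. Phys. JETP **13**, 850 (1961). For a rigorous treatment in a trial state see N. Benedikter, E. L. Giacomelli, A. B. Lauritsen and S. Lill, arXiv:2602.12067.

[13] On the real line this is due to A. Wintner, *Asymptotic Distributions and Infinite Convolutions* (Edwards, Ann Arbor, 1938).

[14] W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008); M. Salmhofer, arXiv:0809.3517; Y. Kashima, arXiv:1002.0772; W. De Roeck and M. Salmhofer, arXiv:1712.00977.

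[15] D. Ueltschi, J. Stat. Phys. **95**, 693 (1999).

[16] W. Metzner and D. Vollhardt, Phys. Rev. Lett. **62**, 324 (1989).

[17] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).
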